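# Coupled Heteroclinic Cycles Have Exponentially More Limit Cycle Attractors than Vortex Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a square lattice of diffusively coupled replicator systems, Tachikawa numerically found many spatially disordered limit cycles, and estimated their number by counting admissible distributions of vortices. We prove that, for every sufficiently small fixed coupling, the number of stable limit cycles exceeds this count by a factor exponential in the number of oscillators. The bound on the coupling is independent of the lattice size. The additional attractors contain neighbors that pass through anti-phase. We also show that, on a fixed lattice with weak coupling, every nonzero admissible distribution carries a periodic orbit, and we give a criterion for its stability.

---

Networks of oscillators can have many coexisting rhythms. When each unit has a stable limit cycle, weak coupling reduces the network to phase equations, and locked states can be proved stable by a maximum principle [1]. For Kuramoto oscillators on chains of rings, exponentially many stable states have been counted exactly [2].

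This reduction is unavailable when each unit has an attracting heteroclinic cycle [3], because the uncoupled unit has no period. Tachikawa [4] simulated a square lattice of such units and found many disordered limit cycles in which neighbors are never in anti-phase. He described them by vortices, checked the description on $3\times3$ and $4\times4$ lattices, and took the number of admissible vortex distributions as an estimate of the number of attractors. Later work treats locking in pairs of cycles [5, 6], chaos in a counter-rotating pair and its piecewise-constant weak-coupling limit [7], and, by simulation, entrainment of grids by designated pacemaker units [8]. We know of no earlier proof of exponential multiplicity for Tachikawa's lattice, and of no larger estimate than his.

The model places a point $x^v$ of the simplex $\{x_i\ge0,\ \sum_i x_i=1\}$, $i\in\mathbb Z/4$, at each site $v$ of a finite connected graph. The equations are
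$$
\dot x_i^v=x_i^v f_i(x^v)+D\sum_{w\sim v}(x_i^w-x_i^v),\tag{1}
$$
where $f_i(x)=(Ax)_i-x\cdot Ax$ and $(Ax)_i=x_{i-1}-2x_{i+1}-x_{i+2}$. The graph in [4] is the $n\times n$ lattice with free boundary. An isolated unit has a heteroclinic cycle through the four vertices of the simplex. Its connection from species $0$ to species $1$ is
$$
\gamma(t)=(1-p,p,0,0),\qquad p(t)=(1+e^{-2t})^{-1/2},\qquad \dot p=p(1-p^2).
$$
By a *stable limit cycle* we mean a periodic orbit of (1) whose Floquet multipliers, apart from a simple multiplier $1$, lie in the open unit disc.

We measure phases in quarter periods. A *pattern* assigns to each site a phase $\varphi_v\in\mathbb R/4\mathbb Z$ so that, for neighbors $v,w$, the difference $\varphi_w-\varphi_v$ has a representative $\ell^0_{vw}\in(-\frac32,\frac32)$. This is the *lag* of $v$ behind $w$. The *charge* of a lattice face is one quarter of the counterclockwise sum of its lags. It equals $0$ or $\pm1$, and a charged face is a *vortex*.

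A pattern with integer phases puts every unit at a vertex of the simplex, with no two neighbors at opposite vertices. Its distribution of charges is called *admissible*. This is how we formalize conditions (i) and (ii) of [4]. Let $N(n)$ be the number of admissible distributions on the $n\times n$ lattice.

A solution of period $4\tau$ *realizes* $\varphi$ if there are real numbers $u_v$ with the following two properties.

- The lags $\ell_{vw}=\ell^0_{vw}+u_w-u_v$ lie in $[-\frac32,\frac32]$.
- Site $v$ switches from species $j-1$ to species $j$ at time $\tau(j-\varphi_v-u_v)$. This means that, on the *window* of length $\tau$ centered there, it is within $O(D^{1/2})$ of the corresponding copy of $\gamma$.

For small $D$ the orbit determines its lags up to $o(1)$, and $u$ cancels around every face. Patterns with different charges therefore give different orbits.

In this letter we prove the following.

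**Theorem 1.** *There are absolute constants $D_0,\sigma_0,n_0>0$ such that, for all $0<D<D_0$ and $n\ge n_0$, the $n\times n$ lattice has at least*
$$
e^{\sigma_0n^2}N(n)\ \ge\ 2^{n^2/2}
$$
*stable limit cycles. Uniformly in $n$, as $D\to0$, these cycles have period*
$$
4\log\frac{15}{56D}+\Big(\frac{60}7+o(1)\Big)\Big(\frac{56D}{15}\Big)^{1/3},
$$
*and each has neighbors that are near opposite vertices for a fraction $\frac13+o(1)$ of the time.*

The interaction of neighbors will be described by the decreasing function
$$
c(\delta)=\int_{\mathbb R}g(t)\,p(t-\delta)\,dt,\qquad g=\frac{8e^t(1-p)}{(1+p)^2}.
$$
Draw an *arrow* $v\to w$ when $\ell^0_{vw}=1$. A *core* is a strongly connected component of the arrow graph with more than one site. For a core $K$ put
$$
\Lambda(K)=\inf_{\theta\in\mathbb R^K}\ \max_{v\in K}\sum_{w\in K:\,v\to w}c(\theta_w-\theta_v).
$$
The next result concerns the patterns of [4] themselves.

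**Theorem 2.** *Fix $n$ and an integer pattern with at least one vortex, and let $\Lambda_*=\max_K\Lambda(K)$. For small $D$ the pattern is realized by an orbit of period $4\log(1/(\Lambda_*D))+o(1)$. This orbit is a stable limit cycle if exactly one core attains the maximum.*

For example, a single vortex has $\Lambda_*=c(0)=8/5$. Theorem 1 rests on a different kind of pattern, in which a ring with lag greater than $1$ drives the whole network.

**Theorem 3.** *Let $0<a<\frac12$ and $0<\eta<\min(a,\frac12-a)$. Consider a graph of maximum degree at most $\Delta$, a cycle $\mathcal C$ of length $k$ with successor map $v\mapsto v^+$, and a pattern such that:*

- *(P1) if $v\in\mathcal C$, then $\ell^0_{vv^+}=1+a$, and $\ell^0_{vw}\le1-a-\eta$ for every other neighbor $w$;*
- *(P2) if $v\notin\mathcal C$, then $\ell^0_{vw}\le1+a-\eta$ for every neighbor $w$;*
- *(P3) if $v\notin\mathcal C$, then $\frac{14}{19}\ell^0_{vw}+\frac5{19}\ell^0_{vw'}\le1-\eta$ for every ordered pair of distinct neighbors $w,w'$.*

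*For $D<D_0(\Delta,k,a,\eta)$ the pattern is realized by a stable limit cycle. Its lags along $\mathcal C$ are $1+a+o(1)$, and its period is*
$$
4\log\frac{15}{56D}+\Big(\frac{60}7+o(1)\Big)\Big(\frac{56D}{15}\Big)^{a}.
$$

Throughout, $D$ is small and norms are maximum norms. Constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $\Delta$ and on the parameters fixed in the statement being proved. We write
$$
J=[\log(1/4D),\log(1/D)],\qquad \varepsilon=e^{-\tau/2},\qquad \Lambda=\varepsilon^2/D.
$$
For $\tau\in J$ we have $1\le\Lambda\le4$ and $\varepsilon\asymp D^{1/2}$.

To find the local law that governs the lags, we first examine $c$. Direct calculation gives
$$
\dot g/g=1-3p+p^2=-f_2(\gamma),\qquad g\asymp e^{-|t|},\qquad e^tg(t)=1+O(e^{-2t})\quad(t\to\infty).
$$
Put $c_\infty=\int g$, $\bar c=c_\infty-c$ and $m=-c'$.

**Lemma 1.**

*(a) $c_\infty=56/15$, $c(0)=8/5$, $0<m<c$ and $|m'|\le2m$.*

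*(b) $\bar c(\delta)\le8e^\delta$, and $m\sim\bar c\sim8e^\delta$ as $\delta\to-\infty$. For $\delta\ge0$ we have $C^{-1}e^{-\delta}\le c(\delta)\le C(1+\delta)e^{-\delta}$, and $m\sim c$ as $\delta\to\infty$.*

*(c) If finitely many $\delta_j\in\mathbb R\cup\{+\infty\}$ satisfy $\sum_jc(\delta_j)=c_\infty$, then $m(\delta_1)\le\frac{14}{19}\sum_jm(\delta_j)$.*

*Proof.* The substitution $\sigma^2=(1-p)/(1+p)$ turns $g\,dt$ into $2(1+\sigma^2)^2d\sigma$ on $[0,1]$. This gives $c_\infty$ and $c(0)$, and also
$$
m(0)=8\int_0^1\frac{\sigma^2(1-\sigma^2)}{1+\sigma^2}\,d\sigma=8\Big(\frac53-\frac\pi2\Big)>\frac{16}{21}=\frac5{14}\,\bar c(0),
$$
since $\pi<22/7$. The rest of (a) follows from $0<\dot p<p$ and $|\ddot p|\le2\dot p$.

The estimates for $\bar c$ follow from $\bar c(\delta)=\int g(t+\delta)(1-p(t))\,dt$ by dominated convergence, because $g\le8e^t$ and $\int e^t(1-p)\,dt=1$. Those for $c$ follow from $g\asymp e^{-|t|}$ and $p\asymp\min(1,e^t)$.

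The functions $g$, $p$ and $1-p$ have decreasing logarithmic derivatives. Convolution preserves log-concavity [9], so $c$ and $\bar c$ are log-concave. Thus $m/c$ increases and $m/\bar c$ decreases. By the estimates just proved, their limits at $+\infty$ and $-\infty$, respectively, equal $1$. This proves (b), and shows that $m\le\bar c$.

Since $c(0)<\bar c(0)$, monotonicity also gives $m\ge\frac5{14}c$ on $[0,\infty)$ and $m\ge\frac5{14}\bar c$ on $(-\infty,0]$. If $\delta_j\le0$ for some $j\ne1$, then
$$
m(\delta_j)\ge\tfrac5{14}\bar c(\delta_j)\ge\tfrac5{14}c(\delta_1)\ge\tfrac5{14}m(\delta_1).
$$
Otherwise $\sum_{j\ne1}m(\delta_j)\ge\frac5{14}\bar c(\delta_1)\ge\frac5{14}m(\delta_1)$. Either inequality gives (c). ∎

Next we follow one unit through one window, treating $s=\sum_{w\sim v}x^w$ as a given input. With the species relabeled so that the switch is from $0$ to $1$, the equation is
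$$
\dot x_i=x_if_i(x)+D\Big(s_i-x_i\sum_js_j\Big),\qquad |t|\le\tau/2.\tag{2}
$$
It preserves $\sum_i x_i=1$, and it preserves the simplex when $s\ge0$. We parametrize the initial and final values by
$$
\begin{aligned}
x_1(-\tau/2)&=\varepsilon e^\theta,&(x_2,x_3)(-\tau/2)&=Dy,\\
x_2(\tau/2)&=\varepsilon\xi',&(x_3,x_0)(\tau/2)&=Dy'.
\end{aligned}
$$
We allow complex data, so that Cauchy's estimates will control derivatives.

**Lemma 2.** *There is $K_0=K_0(\Delta)$ with the following property. Let $\tau\in J$, and take complex data with $|\theta|\le\frac12$, $|y|\le10K_0$ and $\|s\|_{L^\infty}\le2\Delta$. The solution of (2) exists on the whole window, depends analytically on the data, and satisfies*
$$
\begin{gathered}
|x(t)-\gamma(t+\theta)|\le C\varepsilon,\qquad |y'|\le K_0,\\
\Lambda\xi'=e^\theta\int_{-\tau/2}^{\tau/2}g(t+\theta)s_2(t)\,dt+O(\tau\varepsilon).
\end{gathered}\tag{3}
$$

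*Proof.* Stop the solution if $|x(t)-\gamma(t+\theta)|$ reaches $\varepsilon^{3/4}$. Until then,
$$
\dot x_i=\big(f_i(\gamma(t+\theta))+O(\varepsilon^{3/4})\big)x_i+Ds_i.
$$
Up to $O(e^{-|t|})$, the four rates $f_i(\gamma(t+\theta))$ equal $(0,1,-1,-2)$ for $t<0$ and $(-2,0,1,-1)$ for $t>0$. Both errors have bounded integrals over the window. The propagators are therefore comparable in modulus to those of these piecewise constant rates, with absolute constants. Variation of constants gives $|x_3|\le CD$ and $|x_2|\le CD(1+e^t)\le C\varepsilon$.

The difference $\chi=x_1-p(t+\theta)$ starts at $O(\varepsilon^3)$ and obeys
$$
\dot\chi=\big(1-3p(t+\theta)^2+O(\varepsilon^{3/4})\big)\chi+O\big(D(1+e^t)\big).
$$
In the same sense as above, its rate is $1$ for $t<0$ and $-2$ for $t>0$. Hence $|\chi|\le C\varepsilon$. This proves the first estimate, so the solution is never stopped. Analytic dependence follows because (2) is polynomial in $x$ and $s$.

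The same propagators give $|x_0(\tau/2)|\le C'D$ and $|x_3(\tau/2)|\le C'D(1+\varepsilon^3|y|)$, where $C'$ depends only on $\Delta$ and not on the bound for $y$. Take $K_0=2C'$.

Finally, the rate of $x_2$ is now known to be $f_2(\gamma(t+\theta))+O(\varepsilon)$. Its propagator from $t$ to $\tau/2$ is therefore
$$
\frac{g(t+\theta)}{g(\tau/2+\theta)}(1+O(\tau\varepsilon))=\varepsilon^{-1}e^\theta g(t+\theta)(1+O(\tau\varepsilon)).
$$
The initial value contributes only $O(D)$ to $x_2(\tau/2)$. This gives the last estimate. ∎

Suppose that a neighbor $w$ follows the copies of $\gamma$ within $O(\varepsilon)$, and that $|\ell_{vw}|\le\frac32$. In the time and labels of a window of $v$, it switches to species $2$ at
$$
\delta=\delta_{vw}:=\tau(1-\ell_{vw})\in[-\tau/2,\,5\tau/2].
$$
We claim that
$$
|x_2^w(t)-p(t-\delta)|\le C\varepsilon e^{|t|}\qquad(|t|\le\tau/2).\tag{4}
$$
Only the windows of $w$ centered at $\delta-3\tau,\dots,\delta+\tau$ matter. In the three middle ones the difference is $O(\varepsilon)$. In the last there is an extra term $p(t-\delta-\tau)\le\varepsilon e^t$. In the first there is an extra term $1-p(t-\delta+3\tau)\le\varepsilon e^{-t}$. This proves (4).

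By (3) and (4), at $\theta=0$ we have $\Lambda\xi'=F_v(u)+O(\tau\varepsilon)$, where
$$
F_v(u)=\sum_{w\sim v}c\big(\tau(1-\ell^0_{vw}-u_w+u_v)\big).
$$
The local law for a locked state is thus that $F_v(u)$ has nearly the same value $\Lambda$ at all sites. The following proposition constructs exact orbits from this law. Its first step is the vanishing-discount construction of an eigenvector of a monotone map; see [10] for the general theory of such eigenvectors.

**Proposition 3.** *Fix $0<b<\frac12$. Suppose a pattern has a cycle of mean lag $1+a\ge1$, and that for every $\tau\in J$ there is $u^0$ with*
$$
\Lambda^+:=\max_vF_v(u^0)\le c_\infty-D^b.
$$
*For $D<D_0(\Delta,b)$, the pattern is realized by a solution with $x_{i+1}(t+\tau)=x_i(t)$ and $\tau\in J$. In every window it is a solution from Lemma 2 with $\theta=0$, $\xi'=1$ and $|y|\le K_0$. Moreover,*
$$
F_v(u)=\Lambda+O(\tau\varepsilon),\qquad c(-a\tau)-O(\tau\varepsilon)\le\Lambda\le\Lambda^++O(\tau\varepsilon).\tag{5}
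$$

*Proof.* Given $\tau\in J$ and a vector $e=O(\tau\varepsilon)$, we first solve
$$
F_v(u)+e_v=\hat\Lambda\quad\text{for all }v.\tag{6}
$$
The function $F_v$ is strictly increasing in each difference $u_w-u_v$, and is Lipschitz. For $\rho>0$, the map $u\mapsto u+\rho'(F(u)+e-\rho(u-u^0))$ is therefore a contraction when $\rho'>0$ is small. Consider its fixed point. At a maximum of $u-u^0$ we have $F_v(u)\le F_v(u^0)$. Consequently, at every site,
$$
F_v(u)+e_v=\rho(u_v-u_v^0)\le\Lambda^++\|e\|.
$$
It follows that $\bar c(\delta_{vw})\ge D^b/2$. Lemma 1(b) then gives $\ell_{vw}\le\frac32$, and antisymmetry gives $|\ell_{vw}|\le\frac32$.

Normalize $u$ to vanish at one site, and let $\rho\to0$ along a subsequence. We obtain a solution of (6) with $\hat\Lambda\le\Lambda^++\|e\|$. Some edge of the given cycle has $\ell_{vw}\ge1+a$, so $\hat\Lambda\ge c(-a\tau)-\|e\|$. In particular $\hat\Lambda\in[1,4]$.

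Compare two solutions at a maximum and at a minimum of their difference. This shows that they have the same $\hat\Lambda$. Strict monotonicity then spreads the maximum over the connected graph. The normalized solution is thus unique, and by compactness it is continuous in $(\tau,e)$.

Now consider the closed convex set of tuples $(\tau,(e_v,y_v,\zeta_v)_v)$ with $\tau\in J$, $y_v\in[0,K_0]^2$, $\zeta_v\in C([-\frac12,\frac12],\mathbb R^4)$ and
$$
\|\zeta_v\|\le K_1D^{1/2},\qquad |e_v|\le K_2D^{1/2}\log(1/D).
$$
For such a tuple, solve (6). Place windows at the switching times determined by $u$. On each window of $v$, define $X^v$ to be $\gamma(t)+\zeta_v(t/\tau)$ in local time and labels. At each site solve (2) with $\theta=0$, $y=y_v$ and $s=\sum_{w\sim v}\max(X^w,0)$, the maximum being taken componentwise. Form a new tuple from
$$
\tau'=\log\frac1{\hat\Lambda D},\qquad e_v'=\Lambda\xi_v'-F_v(u),\qquad y_v',\qquad \zeta_v'(t/\tau)=x^v(t)-\gamma(t).
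$$

By (3) and (4), this map preserves the set if we first choose $K_1$ and then $K_2$, both depending only on $\Delta$. It is continuous, since the inputs vary continuously in $L^1$. It is compact by the Arzelà–Ascoli theorem. Schauder's theorem gives a fixed point.

At the fixed point $\hat\Lambda=\Lambda$, so (6) gives $\xi_v'=1$. Together with $y_v'=y_v$, this makes consecutive windows join continuously. The functions $X^v$ lie in the simplex, so they solve (1). ∎

We turn to the stability of these orbits. Put
$$
r_{vw}=m(\delta_{vw})/\Lambda,\qquad R_v=\sum_{w\sim v}r_{vw}.
$$
By Lemma 1(a) and (5), $R_v\le1+O(\tau\varepsilon)$. Fix a site $v_0$, a half-open time interval $I$ of length $\tau$, and weights $W_v\ge\frac12$ with $W_w\le2W_v$ for neighbors.

**Lemma 4.** *Suppose an orbit from Proposition 3 is not a stable limit cycle. Then there are complex numbers $\mu,\kappa,\vartheta_v$ with*
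$$
1\le|\mu|\le C,\qquad \vartheta_{v_0}=0,\qquad |\kappa|+\max_v|\vartheta_v|/W_v=1,
$$
*such that*
$$
\mu\vartheta_v+\kappa=(1-R_v)\vartheta_v+\sum_{w\sim v}r_{vw}\big(\mu^{j_{vw}}\vartheta_w+O(|j_{vw}\kappa|)\big)+O(\tau\varepsilon W_v).\tag{7}
$$
*Here $j_{vw}\in\{-1,0,1\}$, and $j_{vw}=0$ if the switching time of $v$ in $I$, increased by $\delta_{vw}$, still lies in $I$.*

*Proof.* Let $\mathcal S$ act on complex solutions of the variational equation by $(\mathcal Sz)_i(t)=z_{i+1}(t+\tau)$. Then $\mathcal S\dot x=\dot x$, and $\mathcal S^4$ is the monodromy operator. The hypothesis gives $|\mu|\ge1$ and $z\notin\mathbb C\dot x$ with
$$
\mathcal Sz=\mu z+\kappa\dot x.
$$

In a given window, let $\vartheta=z_1/\varepsilon$ and $\omega=(z_2,z_3)/D$ at its start, and let $\tilde s=\sum_{w\sim v}z^w$. Primes refer to the next window. Put $S=|\vartheta|+|\omega|+\|\tilde s\|$. Cauchy's estimates applied to (3) give
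$$
|z(t)-\dot\gamma(t)\vartheta|\le C\varepsilon\Big(|\vartheta|+|\omega|+\sup_{[-\tau/2,\,t]}|\tilde s|\Big),\tag{8}
$$
$$
|\omega'|\le\tfrac12|\omega|+C(|\vartheta|+\|\tilde s\|),\tag{9}
$$
$$
\Lambda\vartheta'=\vartheta\int(g+\dot g)s_2\,dt+\int g\,\tilde s_2\,dt+O(\tau\varepsilon S).\tag{10}
$$
In (8) we used that later inputs cannot affect $z(t)$. The factor $\frac12$ in (9) holds because $|y'|\le K_0$ throughout $|y|\le10K_0$. For the solution $\dot x$ we have $\vartheta=1+O(\varepsilon)$, while $\omega$ and $\dot x$ are bounded.

We first bound $\mu$. If $|\mu|\ge2$, adding a multiple of $\dot x$ to $z$ makes $\kappa=0$. Set $\lambda=\tau^{-1}\log|\mu|$ and $Z_0=\max_{v,t}e^{-\lambda t}|z^v(t)|$. In a window starting at $t_0$, (9) and (10) give
$$
|\mu|(|\vartheta|+|\omega|)\le C\big(|\vartheta|+|\omega|+|\mu|Z_0e^{\lambda t_0}\big).
$$
For large $|\mu|$ this implies $|\vartheta|+|\omega|\le CZ_0e^{\lambda t_0}$. On the first quarter of the window, $|\dot\gamma|\le e^{-\tau/4}$. On the rest, $e^{-\lambda(t-t_0)}\le|\mu|^{-1/4}$. Thus (8) yields $Z_0\le CZ_0(e^{-\tau/4}+|\mu|^{-1/4})$, which proves $|\mu|\le C$.

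Number the windows of each site so that window $0$ is centered in $I$. Let $\vartheta_v,\omega_v$ be the values in that window. Add a multiple of $\dot x$ to arrange $\vartheta_{v_0}=0$. From one window to the next, each of $\vartheta,\omega,z$ is multiplied by $\mu$, and $\kappa$ times its value for $\dot x$ is added. Define
$$
M=|\kappa|+\max_v\frac{|\vartheta_v|}{W_v},\qquad Y=\max_v\frac{|\omega_v|}{W_v},\qquad Z=\max_v\frac{\|z^v\|_{\text{window }0}}{W_v}.
$$
The input in window $0$ of $v$ is $O((Z+|\kappa|)W_v)$. Hence (8) and (9) give
$$
Z\le CM+C\varepsilon(Y+Z),\qquad Y\le\tfrac12Y+C(M+Z).
$$
Therefore $Y+Z\le CM$. In particular $M>0$, and we normalize $M=1$. It follows that $S=O(W_v)$ in every window of bounded index at $v$ and at its neighbors.

Let $j_{vw}$ be the index of the window of $w$ centered $\delta_{vw}$ after window $0$ of $v$. Let $\vartheta_w^*$ be the value of $\vartheta$ there. Then $-1\le j_{vw}\le3$ and $\vartheta_w^*=\mu^{j_{vw}}\vartheta_w+O(|j_{vw}\kappa|)$. The argument for (4), using (8) and $\dot p\le e^{-|t|}$, gives
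$$
|z_2^w(t)-\dot p(t-\delta_{vw})\vartheta_w^*|\le C\varepsilon e^{|t|}W_v.
$$
Insert this and (4) in (10). Use (5) and the identities
$$
\int g(t)\dot p(t-\delta)\,dt=-\int\dot g(t)p(t-\delta)\,dt=m(\delta).
$$
The result is (7). If $j_{vw}\ge2$, then $\delta_{vw}>\tau$ and $r_{vw}=O(\tau\varepsilon^2)$. Such a term lies within the error, so we may replace its index by $1$. ∎

The simplest application is to the integer patterns. We need one property of the square lattice. A nonempty finite set $U$ of sites spans fewer than $2|U|$ edges, so some site has at most one arrow into $U$. Removing such sites one at a time numbers $U$ as $v_1,v_2,\dots$, with *each $v_i$ having at most one arrow to a later site*. We put
$$
h(v_i)=-5^{-i}.\tag{11}
$$

*Proof of Theorem 2.* Apply (11) to the whole lattice and take $u^0=Hh/\tau$, where $H$ is a large constant. Pairs that are not arrows contribute $o(1)$ to $F$. Hence
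$$
F_{v_i}(u^0)\le c(-5^{-i}H)+4c(4\cdot5^{-i}H)+o(1).
$$
By Lemma 1(b), for large $H$ this stays below $c_\infty$ by a positive constant. A vortex is a cycle of mean lag $1$, so Proposition 3 applies. By (5), all $\delta_{vw}$ are bounded below as $D\to0$.

Take any sequence $D\to0$. Pass to a subsequence on which $\Lambda\to\Lambda_0$ and every $\delta_{vw}$ converges in $\mathbb R\cup\{+\infty\}$. Call $(v,w)$ *active* if its limit is finite. By (5), every site has an outgoing active pair.

Around any directed cycle, $\sum\delta_{vw}=\tau\sum(1-\ell^0_{vw})$. Thus a cycle of active pairs consists of arrows. Conversely, a cycle of arrows is active, because its $\delta$'s sum to zero and are bounded below. Every closed communicating class of the active graph is therefore an entire core.

On a core $K$, the numbers $-\tau u_v$ converge, up to a common constant, to some $\theta_v$. By (5),
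$$
\sum_{w\in K:\,v\to w}c(\theta_w-\theta_v)\le\Lambda_0\qquad(v\in K),
$$
so $\Lambda(K)\le\Lambda_0$. If $K$ is closed, equality holds at every $v\in K$. For any other vector $\theta'$, the corresponding sum is then at least $\Lambda_0$ at a maximum of $\theta'-\theta$. Hence closed cores have $\Lambda(K)=\Lambda_0$. This proves $\Lambda_0=\Lambda_*$ and the period formula. If the maximizing core is unique, there is exactly one closed class.

In that case, suppose stability fails along the sequence. Apply Lemma 4 with $W=1$, choosing the endpoints of $I$ at distance at least $\tau/(2n^2)$ from all switching times. Then $j_{vw}=0$ for active pairs. Along a further subsequence, (7) converges to
$$
\mu\vartheta+\kappa\mathbf 1=P\vartheta,\qquad P_{vw}=\lim r_{vw},\quad P_{vv}=1-\lim R_v.
$$
The matrix $P$ is stochastic and has one closed class. Its diagonal is positive because $m<c$. Its eigenvalues modulo constant vectors therefore lie in the open unit disc. Thus $\vartheta$ is constant, so $\vartheta=0$ and $\kappa=0$. This contradicts the normalization. ∎

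For arbitrarily large systems this compactness argument is not enough. We replace it by weights that decrease, on average, toward the driving ring.

*Proof of Theorem 3.* Put $d=\bar c(-a\tau)\asymp D^a$ and $\nu=D^{\eta/2}$. The restrictions on $\eta$ give $d=O(\nu)$ and $\tau\varepsilon=O(d\nu)$. Adding the two orderings of (P3) gives
$$
\ell^0_{vw}+\ell^0_{vw'}\le2-2\eta\qquad(v\notin\mathcal C,\ w\ne w').\tag{12}
$$

*Existence and period.* On $\mathcal C$, (P1) gives $F_v(0)=c_\infty-d+O(d\nu)$. Off $\mathcal C$ we claim that $F_v(0)\le c_\infty-2d$. If all lags at $v$ are at most $1-\eta$, then $F_v(0)=o(1)$. Otherwise let $b'\in[0,a-\eta]$ be the positive part of the largest $\ell^0_{vw}-1$. By (12), the other lags are at most $1-b'-\eta$. Therefore
$$
F_v(0)\le c_\infty-\bar c(-b'\tau)+O(\tau e^{-(b'+\eta)\tau})\le c_\infty-2d.
$$
Proposition 3 applies with $u^0=0$ and any fixed $b\in(a,\frac12)$. It gives
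$$
\Lambda=c_\infty-d+O(d\nu).\tag{13}
$$
Since $\tau=\log(1/(\Lambda D))$ and $d\sim8(c_\infty D)^a$, the period formula follows.

*Lags on the ring.* By (5) and (13), $\bar c(\delta_{vv^+})\ge d(1-O(\nu))$. Since $(\log\bar c)'\ge\frac5{14}$ on the negative axis, $\delta_{vv^+}\ge-a\tau-O(\nu)$. These $k$ numbers sum to $-ka\tau$, so each is $-a\tau+O(\nu)$. Choose $v_0\in\mathcal C$ and normalize $u_{v_0}=0$. Then $u=O(\nu/\tau)$ on $\mathcal C$.

A maximum of $u$ at $v\notin\mathcal C$ would give $F_v(u)\le F_v(0)\le c_\infty-2d$, contrary to (5) and (13). Thus $u\le O(\nu/\tau)$ everywhere. Put $r=m(-a\tau)/\Lambda\asymp d$. From (P1) and Lemma 1 we obtain, for $v\in\mathcal C$,
$$
r_{vv^+}=r(1+O(\nu)),\qquad r_{vw}=O(r\nu)\quad(w\ne v^+).\tag{14}
$$

*Drift off the ring.* For $v\notin\mathcal C$, put $P_w=r_{vw}/R_v$. We claim that
$$
R_v\ge r/C,\qquad \sum_wP_w(u_w-u_v)\ge\eta/2.\tag{15}
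$$
Otherwise take counterexamples with $D\to0$, possibly on different graphs. Pass to a subsequence on which the degree of $v$ is constant and all the quantities below converge, allowing infinite limits for the $\delta$'s and for $r/R_v$. We suppress the index $v$, and label a neighbor with smallest $\delta$ by $1$. We have $u_w-u_v=\ell_w-\ell_w^0$ and
$$
\sum_wc(\delta_w)=c_\infty-d(1+o(1)).
$$
In particular $\delta_1$ is bounded above.

Suppose first that $\delta_1$ has a finite limit. Then $R_v$ is bounded below. In the limit, $P_w>0$ implies $\ell_w=1$, and Lemma 1(c) gives $P_w\le\frac{14}{19}$ for every $w$. Apply (P3) to the two largest $\ell^0_w$. It gives $\sum_wP_w\ell^0_w\le1-\eta$, so the limiting sum in (15) is at least $\eta$.

Suppose instead that $\delta_1\to-\infty$. Then
$$
\bar c(\delta_1)=\sum_{w\ne1}c(\delta_w)+d(1+o(1)),
$$
so all other $\delta_w$ tend to $+\infty$. Divide by $\sum_wm(\delta_w)$ and use Lemma 1(b). In the limit,
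$$
2P_1-1=\lim\frac d{\sum_wm(\delta_w)}.
$$
Thus $P_1\ge\frac12$ and $r/R_v$ is bounded. If $P_1>\frac12$, then $\bar c(\delta_1)\asymp d$, so $\ell_1\to1+a$. If $P_w>0$ for some $w\ne1$, then $c(\delta_w)\asymp\bar c(\delta_1)$. In that case $\delta_1+\delta_w=O(\log\tau)$, so $\ell_1+\ell_w\to2$. By (12) and (P2), the limiting sum in (15) satisfies
$$
\sum_{w\ne1}P_w(\ell_1+\ell_w-\ell_1^0-\ell_w^0)+(2P_1-1)(\ell_1-\ell_1^0)\ge2\eta(1-P_1)+\eta(2P_1-1)=\eta.
$$
Both cases contradict the choice of counterexamples, which proves (15).

Set $W_v=e^{-\eta u_v/20}$. These weights satisfy the conditions of Lemma 4, since $u\le o(1)$ and $|u_w-u_v|\le3$ on edges. Using $e^{-x}\le1-x+x^2$ for $|x|\le1$, we get from (15)
$$
\sum_wr_{vw}W_w\le\Big(1-\frac{\eta^2}{400}\Big)R_vW_v\qquad(v\notin\mathcal C).\tag{16}
$$

*Stability.* Suppose the orbit is not stable, and take $\mu,\kappa,\vartheta$ from Lemma 4. On $\mathcal C$ we have $W\asymp1$. Equation (7) at $v_0$ gives $\kappa=O(r)$. With (14), equation (7) on $\mathcal C$ becomes
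$$
(\mu-1+r)\vartheta_v-r\vartheta_{v^+}+\kappa=O\big(r(\nu+|\mu-1|)\big).
$$
Take the discrete Fourier transform on $\mathcal C$. For a $k$-th root of unity $\zeta\ne1$, the constant $\kappa$ drops out, and the coefficient of that mode is $\mu-(1-r+r\zeta)$. The point $1-r+r\zeta$ is within $2r$ of $1$ and has modulus at most $1-r/C$. Since $|\mu|\ge1$,
$$
|\mu-(1-r+r\zeta)|\ge(r+|\mu-1|)/C.
$$
All nonconstant modes are therefore $O(\nu)$. As $\vartheta_{v_0}=0$, we obtain $\vartheta=O(\nu)$ on $\mathcal C$. Equation (7) at $v_0$ now improves to $\kappa=O(r\nu)$.

The maximum of $|\vartheta_v|/W_v$ is thus $1-o(1)$, and it is attained at some $v\notin\mathcal C$. At that site take absolute values in (7) and divide by $|\mu\vartheta_v|$. Using $|\mu^{j_{vw}}|\le|\mu|$, $R_v\le1+O(\tau\varepsilon)$ and (16), we find
$$
1\le1-R_v+\Big(1-\frac{\eta^2}{400}\Big)R_v+O(r\nu).
$$
This says that $R_v=O(r\nu)$, contrary to (15). None of the constants depends on the size of the graph. ∎

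It remains to count patterns. We use the two blocks of phases
$$
\mathsf P=\frac13\begin{pmatrix}6&6&3&0&9\\6&8&4&0&9\\9&0&4&8&6\\9&0&3&6&6\end{pmatrix},\qquad
\mathsf T=\frac15\begin{pmatrix}15&15&0&15&0&0\\15&16&2&16&18&0\\15&14&8&10&4&0\\15&0&6&12&18&0\\15&0&5&10&15&0\end{pmatrix}.
$$
The following properties are read off modulo $4$.

- In both blocks the border sites have integer phases. Each of their lags equals $1$ or is at most $\frac45$.
- The six inner sites of $\mathsf P$ form a cycle with lag $\frac43$. All their other lags are at most $0$.
- Each inner site of $\mathsf T$ has one lag $\frac65$, and its other lags are at most $\frac25$. Note that $\frac{14}{19}\cdot\frac65+\frac5{19}\cdot\frac25=\frac{94}{95}<1$.
- In $\mathsf T$, the face with corner entries $8,10,6,12$ has charge $0$. Its left, right and upper neighbors have charge $+1$.

The last arrangement cannot occur in an integer pattern. There a positive vortex has all four lags equal to $1$. Three such neighbors would force three lags $-1$ around the central face, which could then not have charge $0$.

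To insert the blocks we use list coloring, as in the extension theorems for proper colorings in [11]. Surround a rectangle of sites by a frame one site wide, and suppose that all sites adjacent to the frame have integer phases. *Then the frame can be given integer phases so that no edge meeting it joins opposite phases.* Indeed, adding $2$ on the odd sublattice turns "not opposite" into "different". Each frame site has two neighbors off the frame, so at least two colors remain available to it. The frame is an even cycle, and an even cycle can be properly colored from any lists of size two [12].

*Proof of Theorem 1.* Let $B$ be a large constant, and let $n\ge B^2$. Use coordinates $0,\dots,n-1$. The lines on which a coordinate is divisible by $B$ cut the lattice into cells. For each admissible distribution $q$, fix an integer pattern that produces it.

In each complete cell, with local coordinates in $[0,B]^2$, keep the pattern on $[3,B-3]^2$. Put a frame around each such square and phase $0$ everywhere outside the frames, and fill the frames as above. Every site on a dividing line now has all its lags equal to $0$. At most $12n^2/B+2Bn\le14n^2/B$ faces have been touched.

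Inside the retained squares fix disjoint $8\times8$ slots. For large $B$ there are at least $n^2/100+1$ of them. Insert $\mathsf P$, with a frame, in the first slot. Insert $\mathsf T$, with a frame, in each slot of an arbitrary subset $\Sigma$ of the others. Each insertion touches at most $81$ faces.

Let $\mathcal C$ be the inner cycle of $\mathsf P$, and take $a=\frac13$. The resulting pattern satisfies (P1)–(P3) with margin $1/95$, except that (P3) fails for pairs of arrows leaving the same site. No such pair starts on a dividing line.

To remove these exceptions, put $h=-1$ on $\mathcal C$ and on the dividing lines. Define $h$ by (11) on the remaining sites of each cell, and replace $\varphi$ by $\varphi+h/200$. This changes no charge and no lag along $\mathcal C$, and changes every other lag by at most $1/200$.

Of two arrows leaving $v_i$, at least one ends at a site with $h\le-5^{-(i-1)}$. Since $h<0$ everywhere, the left side of (P3) for that pair changes by at most
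$$
\frac1{200}\Big(5^{-i}-\frac5{19}\,5^{-(i-1)}\Big)<-\frac{5^{-i}}{1000}.
$$
Thus (P1)–(P3) hold with $\eta=5^{-B^2}/1000$. Theorem 3, with $\Delta=4$ and $k=6$, realizes all these patterns by stable limit cycles for $D<D_0(B)$, independently of $n$. It also gives the stated period. Neighbors with lag $\frac43+o(1)$ are near opposite vertices for a fraction $\frac13+o(1)$ of the time.

The charges of the resulting pattern determine $\Sigma$, by the last property of $\mathsf T$. They also determine $q$ outside a known set of at most $14n^2/B+81(|\Sigma|+1)$ faces. Each face has three possible charges. The number of distinct limit cycles is therefore at least
$$
N(n)\,3^{-14n^2/B-81}\sum_\Sigma3^{-81|\Sigma|}\ \ge\ N(n)\,3^{-14n^2/B-81}\,(1+3^{-81})^{n^2/100}.
$$
Fix $B$ so large that $14B^{-1}\log3<\frac1{200}\log(1+3^{-81})$. For large $n$ the last expression is at least $e^{\sigma_0n^2}N(n)$, with $\sigma_0=\frac1{300}\log(1+3^{-81})$.

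Finally, give the odd sites phase $1$ in even rows and phase $3$ in odd rows. Give each even site phase $0$ or $2$ freely. A face is then a vortex exactly when its two even corners differ. The charges determine these choices up to one global exchange of $0$ and $2$. Hence $N(n)\ge2^{n^2/2-1}$, which completes the proof. ∎

We have shown that Tachikawa's lattice has exponentially many stable limit cycles at a fixed weak coupling, and that their growth rate is strictly greater than that of the admissible vortex distributions. The exclusion of anti-phase is therefore not a law of all its attractors. The reason lies in the shape of $c$. The drive from a leading neighbor keeps increasing past a quarter period, by amounts of order $D^a$, and for $a<\frac12$ these amounts dominate all the errors. Traveling waves on three-site rings, which have lag $\frac43$, were already mentioned in [4]. The block $\mathsf P$ winds such a wave twice around a six-cycle of the square lattice.

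Our constants are far from optimal, and we make no claim that $D_0$ reaches the couplings simulated in [4]. The exact growth rate of the number of attractors remains open, as does stability in Theorem 2 when several cores attain $\Lambda_*$.
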